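\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Optimal Testing of Shape Restrictions at Every Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many samples are needed to decide whether a distribution has a given shape or is $\ve$-far from having it? Acharya, Daskalakis and Kamath answered this for four basic shapes when $\ve$ is large compared with a negative power of the domain size. We answer it, up to constant factors, with no such restriction. Let $\eta=\ve\log^2 n$.
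\begin{itemize}
\item For every fixed $d$, testing monotonicity over $[n]^d$ has sample complexity
\[
\Theta\left(\frac{n^{d/2}}{\ve^2}+\frac{1}{\ve^2\log^3 n}\Big(\frac{\log(1+\eta n)}{\eta}\Big)^d\right).
\]
\item The same formula with $d=1$ holds for unimodality and for monotone hazard rate.
\item Testing log-concavity over $[n]$ has sample complexity
\[
\Theta\left(\frac{\sqrt n}{\ve^2}+\frac{\min(n,\eta^{-1/2})}{\ve^2\log^3 n}\right).
\]
\end{itemize}
The upper and lower bounds are both new for all four classes. The testers share one statistic, an unbiased estimate of a recursively defined multivariate analogue of a Chebyshev polynomial.
\end{abstract}

\section{Introduction}

Monotonicity, unimodality, log-concavity and monotone hazard rate (MHR) are standard assumptions in nonparametric statistics~\cite{BBBB}. Checking such an assumption from data leads to the following problem.

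\begin{center}
\framebox{\begin{minipage}{13.5cm}
For a class $\mathcal C$ and an accuracy $\ve$, find the least number of samples from an unknown $p$ that suffices to tell $p\in\mathcal C$ from $\dtv(p,\mathcal C)\ge\ve$.
\end{minipage}}
\end{center}

Acharya, Daskalakis and Kamath~\cite{ADK} gave a general method: learn $p$ as if it were in $\mathcal C$, then check the hypothesis with a $\chi^2$ statistic. On a domain of size $N$ this costs $O(\sqrt N/\ve^2)$ samples plus the cost of learning. It is optimal while the first term dominates, which for monotonicity holds when $\ve\gtrsim n^{-1/4}\sqrt{\log n}$. Cheng, Kane and Zheng~\cite{CKZ} showed that some second term is necessary. Its order was not known for any of the four classes.

\paragraph{Our Contributions.}
Throughout, we write
\[
\Lambda=\ln n,\qquad \eta=\ve\Lambda^2,\qquad K_1=\frac{\ln(1+\eta n)}{\eta},\qquad K_2=\min(n,\eta^{-1/2}).
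\]

\begin{theorem}\label{thm:main}
Fix $d\ge1$. There are constants $n_0$ and $\ve_0>0$ such that for all $n\ge n_0$ and all $0<\ve\le\ve_0$ the sample complexity of testing is, up to factors depending only on $d$,
\begin{align*}
m_d(\ve)&:=\frac{n^{d/2}}{\ve^2}+\frac{K_1^d}{\ve^2\Lambda^3}&&\text{for monotonicity over }[n]^d,\\
m_1(\ve)&\phantom{:}=\frac{\sqrt n}{\ve^2}+\frac{K_1}{\ve^2\Lambda^3}&&\text{for unimodality and for MHR over }[n],\\
m_{\rm LC}(\ve)&:=\frac{\sqrt n}{\ve^2}+\frac{K_2}{\ve^2\Lambda^3}&&\text{for log-concavity over }[n].
\end{align*}
\end{theorem}

We point out three consequences.
\begin{enumerate}
\item The rate $n^{d/2}/\ve^2$ for monotonicity holds exactly when $\ve\gtrsim n^{-1/2}\Lambda^{-1-3/d}$. The case $d=1$ gives the threshold for unimodality and MHR. For log-concavity the threshold is $n^{-1}\Lambda^{-8}$.
\item For $\ve=n^{-a}$ with $1/2<a<1$, monotonicity costs $\Theta(\ve^{-d-2}\Lambda^{-d-3})$ samples. For $1<a<2$, log-concavity costs $\Theta(\ve^{-5/2}\Lambda^{-4})$.
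\item As $\ve\to0$, each problem costs $\Theta(N/(\ve^2\log^3N))$ on a domain of size $N$. This is a factor $\log^3N$ less than learning an arbitrary distribution.
\end{enumerate}
We count samples only, and we do not determine the dependence on a growing dimension $d$.

\paragraph{Related Work.}
Monotonicity testing for distributions goes back to~\cite{BKR}. The bounds of~\cite{ADK} are $O(n^{d/2}/\ve^2+\Lambda^d/\ve^{2d+2})$ for monotonicity, $O(\sqrt n/\ve^2)$ for unimodality when $\ve>n^{-1/4}$, $O(\sqrt n/\ve^2+\log(n/\ve)/\ve^4)$ for MHR, and $O(\sqrt n/\ve^2+\ve^{-5})$ for log-concavity. Canonne, Diakonikolas and Stewart~\cite{CDS} improved the last to $O(\sqrt n/\ve^2)+\tilde O(\ve^{-5/2})$. Independence, the remaining class in~\cite{ADK}, was settled in~\cite{DK}.

The closest lower bounds are those of~\cite{CKZ}. With $\lambda=\log(1/\ve)$, fixed $d$ and $n\gtrsim\lambda$, they are
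\[
\Omega\big(\ve^{-2}\lambda^{-7}\min(n,\ve^{-1}\lambda^{-3})^d\big)
\quad\text{and}\quad
\Omega\big(\ve^{-2}\lambda^{-7}\min(n,\ve^{-1/2}\lambda^{-3/2})\big)
\]
for monotonicity and log-concavity respectively. Our lower bounds follow their plan of perturbing a base distribution by moment-matched variables at Chebyshev nodes. We reweight the nodes and sharpen the analysis. Moment matching was applied to other posets in~\cite{AGPRY}. In the white noise model, Juditsky and Nemirovski~\cite{JN} showed that testing monotonicity or convexity is as hard as estimation up to logarithmic factors. For the distance to the positive cone they gained a logarithmic factor over the plug-in estimate.

Several of our tools are borrowed. Unbiased estimation of an approximating polynomial comes from~\cite{LNS}; see also~\cite{JVHW,WY}. The recursion defining our polynomial is modelled on the interleaved amplitude amplification of H\o yer, Mosca and de Wolf~\cite{HMW}. We also use Birg\'e's geometric partition~\cite{Birge}, a reduction to lines as in~\cite{BRY}, and the idea from~\cite{DDS} that monotonicity is cheap to check for a distribution with few modes.

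\section{Preliminaries}

A function on a box in $\mathbb Z^d$ is \emph{monotone} if it is non-increasing in each coordinate. A function on $[n]$ is \emph{unimodal} if it is non-decreasing up to some point and non-increasing after it. It is \emph{log-concave} if its support is an interval on which its logarithm is concave. A distribution is \emph{MHR} if its hazard rate $h_i=p_i/S_i$ is non-decreasing, where $S_i=\sum_{j\ge i}p_j$ and $h_i=1$ when $S_i=0$. A \emph{tester} must give the correct answer with probability at least $2/3$ in both cases of the problem above.

We assume that $n$ is large. Implicit constants depend only on $d$, and ``w.h.p.'' means with probability $1-o(1)$ as $n\to\infty$. Rescaling $\ve$ changes our bounds by constant factors, so it is enough to reject distributions that are $C\ve$-far. If $p$ is $O(\ve)$-close in $\ell_1$ to a monotone, unimodal or log-concave function, then truncating at $0$ and normalizing shows that $p$ is $O(\ve)$-close to the class. We write $\|f\|_A$ for the \emph{average} of $|f|$ over $A$.

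\paragraph{Poisson Sampling.}
Access to $g\ge0$ at \emph{intensity} $m$ means independent counts $\Poi(mg(x))$. For a distribution, $O(m)$ samples simulate this w.h.p. Thinning splits such counts into independent batches whose intensities add up to $m$.

\paragraph{Median Estimates.}
The median of $O(\Lambda)$ independent copies of an estimator is within two standard deviations of its mean. This holds w.h.p.\ for polynomially many estimators simultaneously.

\section{Overview}

We split the sample into $O(\Lambda)$ batches. One batch is enough to learn a distribution of the given shape to accuracy $\eta$. The test has three stages.

\paragraph{Bracketing.}
If $p$ has the shape, local averages give upper and lower bounds on $p$ at every scale. We estimate the brackets whose width is about $\eta$.

\paragraph{$\chi^2$-testing.}
A weighted $\chi^2$ statistic checks that $p$ is close to its own local average at a scale finer by a polylogarithmic factor. This average is never learned. The stage accounts for the term $n^{d/2}/\ve^2$.

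\paragraph{Amplifying violations.}
The shape is defined by local inequalities $\Delta\ge0$. A Chebyshev polynomial of degree $L\asymp\Lambda$ is bounded on $[0,1]$ and large below $-C/L^2$. It can therefore detect violations of size $\eta/\Lambda^2=\ve$. However, fine-scale quantities are too noisy to be raised to the power $L$. Our polynomial has high degree only in coarse upper bounds for $\Delta$, and geometrically smaller degree in finer ones.

\section{A Test for Shape on Windows}\label{sec:core}

We treat two \emph{shapes} together. For $s=1$ the shape is monotonicity on boxes in $\mathbb Z^d$. For $s=2$ it is concavity on integer intervals, and $d=1$. Let $\dist(f;A)$ be the minimum of $\sum_A|f-f^*|$ over functions $f^*$ with the shape on $A$.

A \emph{window} is a box $B$, with side lengths $n_1,\dots,n_d$. Extending side $i$ by $\lfloor n_i/8\rfloor$ at both ends gives $B^+$. Each window has a known weight $w_B>0$ and an unknown function $f_B$ on $B^+$. An \emph{observation} gives, independently for all $B$ and $x\in B^+$, an unbiased estimate of $f_B(x)$ with variance
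\[
O\big(v_B(x)\,|B|/(Mw_B)\big).
\]
Here $M$ is a parameter, and different observations are i.i.d. For $s=1$ we assume $v_B=f_B\ge0$ and $w_B\ge|B|/n^d$. For $s=2$ we assume $v_B=1$.

Put $N_B(r)=\prod_i\min(r,n_i)$. Define $r_B$ by $r_B^{2s}N_B(r_B)=Mw_B$, and let
\begin{equation}\label{eq:sigma}
\sigma_B=r_B^{-s}=\sqrt{N_B(r_B)/(Mw_B)}.
\end{equation}

\begin{theorem}\label{thm:core}
Let $\ve\le1$ and suppose that
\begin{enumerate}
\item[(i)] $\sum_Bw_B\lesssim1$, $\sum_B|B|\lesssim n^d$, and $Mw_B\ge n^{1/4}$ for all $B$;
\item[(ii)] $\|f_B\|_{B^+}\lesssim1$ for all $B$, except possibly when $s=2$ and $|B|=3$;
\item[(iii)] $M\ge n^{d/2}/(\ve^2\Lambda)$ and $\sum_Bw_B\sigma_B\lesssim\eta$.
\end{enumerate}
There are a constant $C$ and a test that uses $O(\Lambda)$ observations and, with probability at least $0.95$, behaves as follows. It accepts if every $f_B$ has the shape on $B^+$. It rejects unless
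\begin{equation}\label{eq:core}
\sum_B\frac{w_B}{|B|}\dist(f_B;B)\le C\ve+\frac{C}{\sqrt\Lambda}\sum_B\frac{w_B}{|B|}\dist(f_B;B^+).
\end{equation}
\end{theorem}

The proof uses four lemmas, proved in Appendices~\ref{app:poly} and~\ref{app:struct}.

\paragraph{The polynomial.}
Let $q=14d+16$ and $L=3^J$, where $J$ will be chosen so that $L\asymp\Lambda$. In variables $a_0,\dots,a_J$ define
\[
G_0=1,\qquad G_{j+1}=G_j\big(1-\tfrac43\,9^jG_ja_j\big)^2,\qquad \Psi=(L^2a_J)^q\,G_J^{\,q+1}.
\]
Since $q$ is even, $\Psi\ge0$ everywhere.

\begin{lemma}\label{lem:poly}
Let $y=L^2|a_J|$.
\begin{enumerate}
\item[(a)] If $1\ge a_0\ge\dots\ge a_J\ge0$, then $\Psi\le\min(y,1/y)$.
\item[(b)] If $a_J<0$ and $|a_j-a_J|\le18^{-j}/100$ for all $j$, then $\Psi\ge2^{-q-1}y^q$.
\item[(c)] Suppose we have unbiased estimators of the $a_j$ with $L^2$ norms at most $A^{j+1}$, for a constant $A$. Then $O(L)$ independent copies give an unbiased estimator of $\Psi$ with $L^2$ norm $e^{O(L)}$.
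\end{enumerate}
\end{lemma}

\paragraph{Constraints.}
For $s=1$, a \emph{constraint} $c$ is a pair $x,\,y=x+\ell e_i$ in $B$ with $\ell\ge1$. We set $\Delta_c(f)=f(x)-f(y)$ and $\nu_c=1/\ell$. For $s=2$, it is a triple $x<z<y$ in $B$ whose two gaps are within a factor $100$ of each other. Writing $z=\lambda x+(1-\lambda)y$, we set
\[
\Delta_c(f)=f(z)-\lambda f(x)-(1-\lambda)f(y),\qquad \nu_c=(y-x)^{-2}.
\]
In both cases $\sum_{c\ni x}\nu_c\lesssim\Lambda$ for every $x$.

\begin{lemma}\label{lem:pack}
If $f$ has the shape on $B$, then $\sum_c\nu_c\min(\Delta_c(f)/\delta,\ \delta/\Delta_c(f))\lesssim|B|$ for every $\delta>0$.
\end{lemma}

\begin{lemma}\label{lem:repair}
Let $t(x)\ge0$ and $H_c\ge0$ satisfy $-\Delta_c(f)\le\sum_{x\in c}t(x)+H_c$ for all $c$. Then $\dist(f;B)\lesssim\sum_xt(x)+\sum_c\nu_cH_c$.
\end{lemma}

\paragraph{Brackets.}
We drop the subscript $B$. By (i), $r\ge n^{\Omega(1)}$. For $k\ge0$ let $h_{k,i}=\lceil n_i/(2^kr)\rceil$, and let $\iota$ be uniform on $\prod_i\{0,\dots,h_{k,i}-1\}$. Define
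\begin{align*}
U_kf(x)&=\E f(x-\iota),&V_kf(x)&=\E f(x+\iota)&&(s=1),\\
U_kf(x)&=\E[2f(x+\iota)-f(x+2\iota)],&V_kf(x)&=\tfrac12\E[f(x-\iota)+f(x+\iota)]&&(s=2).
\end{align*}
Put $k^*=7J$, so that $2^{k^*}\ge L^4$, and let $\bar f=V_{k^*}f$. For $x\in B$, the values $U_k\bar f(x)$ and $V_k\bar f(x)$ depend only on $f$ in the box $B^\circ$ obtained by extending side $i$ by $\lfloor n_i/32\rfloor$ at both ends. If $|B|=3$, all these operators are the identity.

\begin{lemma}\label{lem:brackets}
Suppose $f$ has the shape on $B^+$. Then $\bar f$ has the shape, and for $\phi\in\{f,\bar f\}$ we have on $B$
\[
V_0\phi\le V_1\phi\le\dots\le\phi\le\dots\le U_1\phi\le U_0\phi,\qquad
\|U_k\phi-V_k\phi\|_B\lesssim2^{-k}\sigma\|f\|_{B^+}.
\]
If $s=1$, then also $|f|\lesssim\|f\|_{B^+}$ on $B^\circ$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Call the case in which every $f_B$ has the shape the \emph{null}. Each step uses fresh observations. We condition on all median estimates being accurate.

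\medskip\noindent\textbf{Step 1: bounding the noise.}
We first ensure that $v$ has average $O(1)$ on every sub-box of $B^\circ$ with sides $h_{k^*,i}$. This is automatic for $s=2$. Let $s=1$, and note that
\[
\frac{|B|}{Mw\prod_ih_{k,i}}\le\frac{N(2^kr)}{Mw}\le2^{dk}\sigma^2 .
\]
The right side is $o(1)$ for $k=k^*$. So if the average on a sub-box is $a$, its median estimate has error $O(\sqrt a)$. Under the null, $a\lesssim1$ by Lemma~\ref{lem:brackets}. We reject if any of these estimates exceeds a suitable constant. If we continue, all the averages are $O(1)$.

For $k\le k^*$, each of $U_kf(x),V_kf(x),U_k\bar f(x),V_k\bar f(x)$ is a linear form in $f$. Its coefficients are $O(1/\prod_ih_{k,i})$, and it is supported on a box with sides $O(h_{k,i})$. Hence one observation estimates it with variance
\begin{equation}\label{eq:noise}
O(2^{dk}\sigma^2).
\end{equation}

\medskip\noindent\textbf{Step 2: testing that $f$ is close to $\bar f$.}
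Let $\omega(x)$ be the absolute value of the median estimate of $(U_0f-V_0f)(x)$, plus a large multiple of $\sigma$. Under the null, Lemma~\ref{lem:brackets} gives
\[
|f-\bar f|\le\omega,\qquad\|\omega\|_B\lesssim\sigma,\qquad\|f-\bar f\|_B\lesssim\sigma/L^4 .
\]
We reject if the second bound fails in some window. Put
\[
\theta=1+\omega/\eta,\qquad\mu=\sum_Bw_B\,\|(f_B-\bar f_B)^2/\theta\|_B .
\]
Under the null, $\mu\le\eta\sum_Bw_B\|f_B-\bar f_B\|_B\lesssim\eta^2/L^4\lesssim\ve^2$. In all cases $\sum_Bw_B\|\theta\|_B\lesssim1$, so Cauchy--Schwarz gives $\sum_Bw_B\|f_B-\bar f_B\|_B\lesssim\sqrt\mu$.

Let $\hat f$ be the average of $\lceil\Lambda\rceil$ observations. Let $X$ be the vector with coordinates
\[
X_{B,x}=\sqrt{w_B/(|B|\theta(x))}\;(\hat f_B-V_{k^*}\hat f_B)(x)\qquad(x\in B),
\]
and let $X'$ be an independent copy. Then $Y=\langle X,X'\rangle$ has mean $\mu$ and variance at most $\Gamma^2+2\Gamma\mu$, where $\Gamma$ is the Frobenius norm of the covariance of $X$.

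This covariance is block diagonal. In the semidefinite order, each block is at most $O(1/(M\Lambda))$ times
\[
\operatorname{diag}(v/\theta)+\theta^{-1/2}\,V_{k^*}\operatorname{diag}(v)V_{k^*}^{\top}\,\theta^{-1/2}.
\]
By Step 1 the second matrix has nonnegative entries and row sums $O(1)$, so its operator norm is $O(1)$. For $s=1$ we have $v^2/\theta^2\lesssim1+(f-\bar f)^2/\theta$ and $|B|\le n^dw_B$. So for either $s$,
\[
\Gamma^2\lesssim\frac{1}{(M\Lambda)^2}\sum_B\sum_{x\in B}\Big(1+\frac{v^2}{\theta^2}\Big)\lesssim\frac{n^d(1+\mu)}{(M\Lambda)^2}\le\ve^4(1+\mu).
\]
We reject if $Y$ exceeds a large multiple of $\ve^2$. By Chebyshev's inequality, with probability $0.99$ the null passes, and we reject unless
\begin{equation}\label{eq:smooth}
\sum_Bw_B\|f_B-\bar f_B\|_B\lesssim\ve .
\end{equation}

\medskip\noindent\textbf{Step 3: testing the shape of $\bar f$.}
Let $u_k=U_k\bar f$ and $l_k=V_k\bar f$ for $k<k^*$, and let $u_k=l_k=\bar f$ for $k\ge k^*$. Write $\Delta_c=\Delta_c(\bar f)$. Obtain $\Delta_c^{(k)}$ from it by replacing $\bar f$ with $u_k$ at the point with positive coefficient, and with $l_k$ at the other points. Under the null, $\Delta_c^{(0)}\ge\Delta_c^{(1)}\ge\dots\ge\Delta_c\ge0$.

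By~\eqref{eq:noise} there is a constant $A_0$ such that one observation estimates $\Delta_c^{(k)}$ with standard deviation at most $\sigma_k/8$, where $\sigma_k=A_02^{dk}\sigma$. For each $c$ and $0\le k\le k^*$ let
\[
a_j=\Delta_c^{(k+28j)}/\sigma_k\quad(0\le j\le J),\qquad\Psi_{c,k}=\Psi(a_0,\dots,a_J).
\]
Note that $a_J=\Delta_c/\sigma_k$. The median estimates $\hat a_j$ have error at most $2^{28dj}/4$.

Call $(c,k)$ \emph{active} if $\hat a_0\le1/2$. Reject if some active pair has $|\hat a_j|>2\cdot2^{28dj}$ for some $j$. Under the null an active pair has $1\ge a_0\ge\dots\ge a_J\ge0$, so this does not happen. If we continue, Lemma~\ref{lem:poly}(c) applies to every active pair. Using $O(L)$ new observations we get estimators $\hat\Psi_{c,k}$, and we set
\[
\delta_B=\frac{\sigma_B}{L^2},\qquad Z_B=\frac{\delta_B}{|B|}\sum_{(c,k)\text{ active}}2^{-k}\nu_c\hat\Psi_{c,k},\qquad Z=\sum_Bw_BZ_B .
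\]
We accept if and only if $Z$ is at most a large multiple of $\ve$.

\emph{Variance.} The $L^2$ norms of the terms of $Z_B$ add up to $\delta\Lambda e^{O(L)}$. Two terms are independent unless they contain points at distance $O(h_{0,i}-1)$ in every coordinate $i$. There are $O(|B|/N(r))$ points this close to a given one. So the norms of the terms that depend on a given term add up to $\delta\Lambda e^{O(L)}/N(r)$. By~\eqref{eq:sigma},
\[
\Var Z_B\le\frac{\delta^2\Lambda^2e^{O(L)}}{N(r)}\le\frac{\Lambda^2e^{O(L)}}{Mw_B}.
\]
The constant in the exponent does not depend on $J$. Take $J$ as large as possible subject to this factor $e^{O(L)}$ being at most $n^{1/4}$. Then $L\asymp\Lambda$, and $\Var Z\lesssim n^{1/4}\Lambda^2/M=o(\ve^2)$.

\emph{Completeness.} Under the null, Lemmas~\ref{lem:poly}(a) and~\ref{lem:pack} give $\E Z_B\lesssim\delta_B$. Hence $\E Z\lesssim\eta/L^2\lesssim\ve$, and we accept w.h.p.

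\emph{Soundness.} Fix a window. Let $D=\dist(f;B^+)/|B|$ and $e_k=|u_k-\bar f|+|l_k-\bar f|$. Apply Lemma~\ref{lem:brackets} to the nearest function with the shape, whose norm is $O(1+D)$ by (ii). This gives
\[
\|e_k\|_B\lesssim2^{-k}\sigma+D .
\]
Also $e_k=0$ for $k\ge k^*$, and for all $k$ when $|B|=3$.

Call $x$ \emph{$k$-good} if $e_{k+28j}(x)\le18^{-j}\sigma_k/200$ for all $j\ge0$. Every point is $k^*$-good. Only indices $j<J/4$ matter, and $18^{J/4}\le L$. By Markov's inequality, the fraction of points that are not $k$-good is
\begin{equation}\label{eq:bad}
O\big((2^{-k}\sigma+DL)/\sigma_k\big).
\end{equation}

Let $t_k=A_12^{k/14}\sigma_k/L^2$ for a large constant $A_1$. Let $\kappa(x)$ be the least index such that $x$ is $k$-good for all $k\in[\kappa(x),k^*]$. Put
\[
t(x)=t_{\kappa(x)},\qquad H_c=\delta\sum_{k:\,(c,k)\text{ active}}2^{-k}\Psi_{c,k}.
\]
We check the hypothesis of Lemma~\ref{lem:repair} for $\bar f$. Let $k=\max_{x\in c}\kappa(x)$. If $-\Delta_c\le t_k$, there is nothing to prove. Otherwise $y=L^2|\Delta_c|/\sigma_k\ge A_12^{k/14}$. All points of $c$ are $k$-good, so $|a_j-a_J|\le18^{-j}/100$ for all $j$. In particular $a_0\le1/100$, so $(c,k)$ is active. Since $q-1\ge14(d+1)$, Lemma~\ref{lem:poly}(b) gives
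\[
H_c\ge\delta\,2^{-k-q-1}y^q\ge\delta A_02^{dk}y=-\Delta_c .
\]

If $\kappa(x)=k+1$, then $x$ is not $k$-good. So~\eqref{eq:bad} and $2^{k^*/14}\le\sqrt L$ give
\[
\|t\|_B\lesssim\delta+\sum_{k<k^*}2^{k/14}\,\frac{2^{-k}\sigma+DL}{L^2}\lesssim\delta+\frac{D}{\sqrt L}.
\]
Lemma~\ref{lem:repair} now yields $\dist(\bar f;B)/|B|\lesssim\delta+D/\sqrt L+\E Z_B$. W.h.p.\ we reject unless $\E Z\lesssim\ve$. Summing with weights $w_B$ and adding~\eqref{eq:smooth} gives~\eqref{eq:core}.
\end{proof}

\section{Testing Monotonicity}

We prove the upper bound for unnormalized measures, as later sections need this form.

\begin{theorem}\label{thm:mon}
Let $g\ge0$ on $[n]^d$ have total mass at most $1$, and let $\ve\le1$. Intensity $O(m_d(\ve))$ suffices to distinguish, with probability $0.9$, whether $g$ is monotone or $\dist(g;[n]^d)\ge\ve$.
\end{theorem}

\begin{proof}
Extend $g$ by zero to $\{1,2,\dots\}^d$. The windows are the $d$-fold products of the intervals $W_j=[2^j,2^{j+2})$ with $1\le2^j\le n$. There are $b=O(\Lambda^d)$ of them, and each point lies in $O(1)$ of the boxes $B^+$. Estimate every $g(B^+)$ to within $1/b$, which succeeds w.h.p., and put
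\[
w_B=\hat g(B^+)+1/b+|B|/n^d,\qquad f_B=|B|\,g/w_B,\qquad M=m_d(\ve)/\Lambda .
\]
Intensity $O(M)$ provides one observation, and (i) and (ii) hold.

For (iii) we may assume $R=1/\eta\ge1$. Considering $r_B\ge R$ and $r_B<R$ in~\eqref{eq:sigma} gives $\sigma_B\le\eta+\sqrt{N_B(R)/(Mw_B)}$. Moreover
\[
\sum_BN_B(R)=\Big(\sum_j\min(R,3\cdot2^j)\Big)^d\lesssim K_1^d .
\]
By Cauchy--Schwarz and $M\ge K_1^d/\eta^2$, we get $\sum_Bw_B\sigma_B\lesssim\eta$.

Let $\mathcal D=\dist(g;[n]^d)$. The sum on the right of~\eqref{eq:core} is $\sum_B\dist(g;B^+)\lesssim\mathcal D$. We claim that the left side, $\sum_B\dist(g;B)$, is $\gtrsim\mathcal D$. Given this,~\eqref{eq:core} implies $\mathcal D\lesssim\ve$, which proves the theorem.

By Lemma~\ref{lem:lines} in Appendix~\ref{app:struct}, it suffices to prove the claim on a line. Let $g_j$ be monotone on $W_j$ with $\ell_1$ error $E_j$. Choose $y_j\in W_j\cap W_{j+1}$ with
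\[
\beta_j:=|g_j(y_j)-g_{j+1}(y_j)|\le(E_j+E_{j+1})/2^{j+1}.
\]
Use $g_j$ on $(y_{j-1},y_j]$, letting the first and last pieces run to the ends of the line. Then add $\beta_j$ on $[1,y_j]$ for each $j$. The result is monotone, and its error is at most $\sum_jE_j+\sum_j2^{j+2}\beta_j\lesssim\sum_jE_j$.
\end{proof}

\begin{corollary}\label{cor:light}
For each $j\ge0$, let $g_j$ have mass $O(2^{-j})$ on an interval of length at most $n$. We can test $g_j$ for being non-increasing (or non-decreasing) at $\ell_1$ distance $O(\ve2^{-j/4})$, with error probability $2^{-j}/1000$. The intensities used sum to $O(m_1(\ve))$.
\end{corollary}

\begin{proof}
Reflect if necessary and pad with zeros. Apply Theorem~\ref{thm:mon} to a constant multiple of $2^jg_j$ at accuracy $\ve2^{3j/4}$, accepting outright if this exceeds $1$. Take the majority of $O(j+1)$ runs. Since $\ve^2m_1(\ve)$ is non-increasing in $\ve$, the intensity needed for $g_j$ is $O((j+1)2^{-j/2}m_1(\ve))$.
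\end{proof}

\section{Testing Unimodality}

We first certify that $p$ is nearly monotone on each of $O(\Lambda)$ pieces. The next lemma, proved in Appendix~\ref{app:pieces}, shows that the rest can be checked from interval sums.

\begin{lemma}\label{lem:pieces}
Let $\tau_i>0$ be weights on an interval, and measure distances by $\sum_i\tau_i|\phi_i-\phi'_i|$. Suppose $\phi$ is within $\alpha$ of a function that is monotone, in either direction, on each of $b$ intervals partitioning the domain. Suppose also that some non-increasing $\psi$ has $|\sum_{i\in I}\tau_i(\phi_i-\psi_i)|\le\kappa$ for all intervals $I$. Then $\phi$ is within $O(\alpha+b\kappa)$ of a non-increasing function.
\end{lemma}

\begin{theorem}\label{thm:uni}
Unimodality over $[n]$ can be tested with $O(m_1(\ve))$ samples.
\end{theorem}

\begin{proof}
By the Dvoretzky--Kiefer--Wolfowitz inequality, $O(\Lambda^2/\ve^2)$ samples give, with probability $0.99$, a distribution $\hat p$ within $\ve/\Lambda$ of $p$ on every interval. Reject unless some unimodal distribution $\psi$ is within $\ve/\Lambda$ of $\hat p$ on every interval.

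Let $\pi$ be the average of $\hat p$ and the uniform distribution, and let $I_0=[n]$. While $I_j\ne\emptyset$ and $2^{-j}\ge\ve$, split $I_j$ at a $\pi$-median into a left part, a single point and a right part. Using Corollary~\ref{cor:light}, test whether the left part is non-decreasing and whether the right part is non-increasing. If both tests reject, reject. Otherwise set aside an accepted part and the single point, and let $I_{j+1}$ be the other part. Accept when the loop ends.

We have $\pi(I_j)\le2^{-j}$. So there are $O(\Lambda)$ rounds, and $p(I_j)\le3\cdot2^{-j}$ in round $j$, as the corollary requires. Assume that no test errs. If $p$ is unimodal, one of the two tested statements is true in each round, so we accept.

Conversely, suppose we accept. The last interval has mass $O(\ve)$, and the errors $O(\ve2^{-j/4})$ sum to $O(\ve)$. So $p$ is within $O(\ve)$ of a function with $O(\Lambda)$ monotone pieces. Lemma~\ref{lem:pieces}, applied on each side of the mode of $\psi$ with $\kappa=2\ve/\Lambda$, shows that $p$ is $O(\ve)$-close to unimodal.
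\end{proof}

\section{Testing Log-Concavity}

\begin{theorem}\label{thm:lc}
Log-concavity over $[n]$ can be tested with $O(m_{\rm LC}(\ve))$ samples.
\end{theorem}

We apply Theorem~\ref{thm:core} with $s=2$ to $\log p$. The windows come from the next lemma, proved in Appendix~\ref{app:lc}.

\begin{lemma}\label{lem:lcwin}
Let $\pi$ be a log-concave distribution whose support $S$ has at least three points. One can construct windows $B$ with $B^+\subseteq S$ such that, with $w_B=|B|\min_B\pi$:
\begin{enumerate}
\item[(a)] each point lies in $O(1)$ of the $B^+$, and $\sum_Bw_B^{3/5}\lesssim1$;
\item[(b)] either $|B|=3$, or $\pi$ varies by at most a constant factor on $B^+$;
\item[(c)] for every $f$ on $S$, some concave $f^*$ has $\sum_S\pi|f-f^*|\lesssim\sum_B\frac{w_B}{|B|}\dist(f;B)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
The tester of~\cite{CDS} uses $O(\sqrt n/\ve^2)+\tilde O(\ve^{-5/2})$ samples, which is $O(\sqrt n/\ve^2)$ for $\ve>n^{-0.9}$. So assume $\ve\le n^{-0.9}$. Let $M=m_{\rm LC}(\ve)/\Lambda$, so that $M\ve/n\ge n^{0.4}/\Lambda$.

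\emph{A rough approximation.} Let $\hat p$ be the empirical distribution of $O(M\Lambda)$ samples. By Chernoff bounds, w.h.p.\ $(p_x/\hat p_x-1)^2\le1/(Mp_x)$ whenever $p_x\ge\ve/(4n)$, and $\hat p_x<\ve/(2n)$ otherwise. Let $S$ be the smallest interval containing all $x$ with $\hat p_x\ge\ve/n$. Then $p([n]\setminus S)\le2\ve$.

Reject unless $\hat p\ge\ve/(2n)$ on $S$ and $\log\hat p$ is uniformly within $1$ of a concave function on $S$. A log-concave $p$ passes this check. If we continue, we know a log-concave distribution $\pi$ on $S$ with $\pi\asymp p\gtrsim\ve/n$ there. If $|S|\le2$, accept.

\emph{Unbiased estimates of $\log p_x$.} A batch of intensity $M$ gives an unbiased estimate $\xi$ of $p_x/\hat p_x-1$ with $\E\xi^2\lesssim1/(Mp_x)=o(1)$. We truncate the series for the logarithm at random, a standard debiasing device. Draw $T\ge1$ with $\Pr[T=j]=2^{-j}$, take independent copies $\xi_1,\dots,\xi_T$, and output
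\[
\log\hat p_x+\frac{(-1)^{T-1}2^T}{T}\,\xi_1\cdots\xi_T .
\]
The mean is $\log p_x$. The variance is at most $\sum_{j\ge1}(2\E\xi^2)^j\lesssim1/(M\pi_x)$. W.h.p., $O(\Lambda)$ such estimates at each point use only $O(\Lambda)$ batches at that point. So $O(M\Lambda)$ samples simulate them.

\emph{The test.} Take the windows of Lemma~\ref{lem:lcwin}, and let $f_B=\log p-\log\min_B\pi$. The variance bound and conditions (i) and (ii) follow from (a) and (b). By~\eqref{eq:sigma}, $\sigma_B$ is at most both $(Mw_B)^{-2/5}$ and $\sqrt{|B|/(Mw_B)}$. Since $M\ge K_2/\eta^2$,
\[
\sum_Bw_B\sigma_B\lesssim\min\big(M^{-2/5},\sqrt{n/M}\big)\le\eta .
\]
Thus Theorem~\ref{thm:core} applies, and it accepts a log-concave $p$.

Let $\mathcal D$ be the minimum of $\sum_S\pi|\log p-f^*|$ over concave $f^*$. By Lemma~\ref{lem:lcwin}, inequality~\eqref{eq:core} implies $\mathcal D\lesssim\ve+\mathcal D/\sqrt\Lambda$, and hence $\mathcal D\lesssim\ve$. Replace the minimizer by $\min(f^*,\log\pi+C)$, where $\log p\le\log\pi+C$. It stays concave, its error does not grow, and now $|e^{f^*}-p|\lesssim\pi|f^*-\log p|$. So $p$ is $O(\ve)$-close to log-concave.
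\end{proof}

\section{Testing for Monotone Hazard Rate}

\begin{theorem}\label{thm:mhr}
MHR over $[n]$ can be tested with $O(m_1(\ve))$ samples.
\end{theorem}

\begin{proof}
With $O(1/\ve^2)$ samples, estimate all tail masses $S_i$ to within $\ve/2$. Let $n'$ be the last index with $\hat S_i\ge\ve$. For $i\le n'$, let $\tau_i$ be $\hat S_i$ rounded down to a power of $2$. Then $\tau_i/2\le S_i\le3\tau_i$ and $S_{n'+1}\le2\ve$. Put $g_i=\tau_ih_i\le2p_i$.

For $m=O(m_1(\ve))$, we can simulate $g$ at intensity $m$ from $O(m)$ samples. Scan $i=1,\dots,n'$. Given the past, each sample that is at least $i$ equals $i$ independently with probability $h_i$. Take $\Poi(m\tau_i)$ of these samples and count how many equal $i$. Since $m\tau_i\gtrsim\sqrt n$, w.h.p.\ enough samples are available at every $i$. The resulting counts are independent $\Poi(mg_i)$ variables.

Let $\hat g$ be the empirical estimate of $g$. We accept if three checks pass.
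\begin{enumerate}
\item For each $2^{-j}\ge1/n$, the test of Corollary~\ref{cor:light} accepts that $g$ is non-decreasing on the interval $\{i:\tau_i=2^{-j}\}$. This interval has $g$-mass $O(2^{-j})$.
\item On $T=\{i:\tau_i<1/n\}$, the function $\hat g$ is within $\ve$ in $\ell_1$ of $\tau$ times a non-decreasing function.
\item For some non-decreasing $\psi$, all interval sums of $\hat g-\tau\psi$ are at most $\ve/\Lambda$ in absolute value.
\end{enumerate}
We have $\E\sum_T|\hat g-g|\le\sqrt{n\,g(T)/m}\lesssim m^{-1/2}=o(\ve)$. By Kolmogorov's maximal inequality, w.h.p.\ all interval sums of $\hat g-g$ are at most $\ve/\Lambda$ in absolute value. So an MHR distribution passes.

If the checks pass, Lemma~\ref{lem:pieces} with $b=O(\Lambda)$, after reflection, gives a non-decreasing $h^*$ with $\sum_{i\le n'}\tau_i|h_i-h_i^*|\lesssim\ve$. Clip $h^*$ to $[0,1]$ and set it to $1$ beyond $n'$ and at $n$. This does not increase the error. Let $p^*$ be the MHR distribution with hazard rate $h^*$. Coupling the two sequences of stopping decisions gives
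\[
\dtv(p,p^*)\le\sum_{i\le n'}S_i|h_i-h^*_i|+S_{n'+1}\lesssim\ve .\qedhere
\]
\end{proof}

\section{Lower Bounds}

Using Paninski's construction~\cite{Pan}, it is shown in~\cite{ADK} that for $\ve\le\ve_0$ monotonicity over $[n]^d$ needs $\Omega(n^{d/2}/\ve^2)$ samples, and the other three classes need $\Omega(\sqrt n/\ve^2)$. These terms dominate in Theorem~\ref{thm:main} when $\ve>n^{-1/3}$. So the next theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lb}
Let $\ve\le n^{-1/3}$. Testing requires $\Omega(K/(\ve^2\Lambda^3))$ samples, where $K=K_1^d$ for monotonicity, $K=K_1$ for unimodality and MHR, and $K=K_2$ for log-concavity.
\end{theorem}

The proof is in Appendix~\ref{app:lb}. It perturbs $\Theta(K)$ blocks of a base distribution by independent variables from the following lemma.

\begin{lemma}\label{lem:moments}
For every integer $L\ge2$ there are random variables $Y_0\in[0,4L^2]$ and $Y_1\in[-1,4L^2]$ with the same first $L$ moments, such that $\Pr[Y_1=-1]$ and $\Pr[Y_1\ge1]$ are both $\Omega(1)$.
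\end{lemma}

\appendix

\section{Analysis of the Polynomial}\label{app:poly}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
(a) Let $z_j=9^jG_ja_j$, so that $z_0\in[0,1]$. If $z_j=\sin^2\vartheta$, then $a_{j+1}\le a_j$ gives
\[
0\le z_{j+1}\le z_j(3-4z_j)^2=\sin^23\vartheta\le1 .
\]
Thus all $z_j$ lie in $[0,1]$, and so $G_{j+1}\le G_j$. Hence $G_J\le\min(1,1/y)$ and $\Psi\le\min(y^q,1/y)$.

(b) Let $j_0$ be the first $j$ with $18^{-j}/100\le|a_J|$, or $J$ if there is none. For $j<j_0$ we have $|a_j|\le18^{-j}/50$. So $\frac43|z_j|\le2^{-j}/18$ as long as $G_j\le2$. These bounds sum to at most $1/9$, so by induction $7/9\le G_j\le e^{2/9}$ for $j\le j_0$. For $j\ge j_0$ we have $a_j\le0$, so $G_{j+1}\ge G_j$. Hence $G_J\ge1/2$.

(c) We have $\deg G_{j+1}=3\deg G_j+2$, so $\deg\Psi=O(L)$. Estimate each monomial by a product that uses a different copy for each factor. The $L^2$ norm of the resulting estimator is at most the value of $\Psi$ with coefficients replaced by their absolute values and $a_j$ replaced by $A^{j+1}$. Let $\bar G_j\ge1$ be the corresponding value for $G_j$. Then $\bar G_{j+1}\le C^{j+1}\bar G_j^3$ for a constant $C$. So $\ln\bar G_J\lesssim\sum_j(j+1)3^{J-1-j}\lesssim L$. The remaining factor $(L^2A^{J+1})^q$ is $e^{O(J)}$.
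\end{proof}

\section{Structural Results for Monotone and Concave Functions}\label{app:struct}

\begin{lemma}\label{lem:lines}
For $s=1$, $\dist(f;B)\le2\sum_\ell\dist(f;\ell)$, where $\ell$ ranges over the axis-parallel lines of $B$.
\end{lemma}

\begin{proof}
Let $T_i$ sort each line in direction $i$ into non-increasing order. It is an $\ell_1$ contraction, it fixes functions that are monotone in direction $i$, and it preserves monotonicity in the other directions. So $T_d\cdots T_1f$ is monotone and within $\sum_i\|T_if-f\|_1$ of $f$. Each summand is at most twice the sum of the distances along the lines in direction $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
It suffices to show that for each $a>0$ the constraints with $\Delta_c\in[a,2a)$ have total weight $O(|B|)$. We then sum over $a=2^i\delta$, $i\in\mathbb Z$.

Let $s=1$ and fix a line. The level sets of $\lfloor f/a\rfloor$ are intervals, and our pairs join level sets whose values differ by $1$ or $2$. Between disjoint intervals $I,I'$, fewer than $|I|+|I'|$ distances occur, and a distance $\ell$ occurs at most $\ell$ times. So these pairs have weight at most $|I|+|I'|$. The total is at most four times the length of the line.

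Let $s=2$ and fix the middle point $z$. With gaps $b_1,b_2$, the value $\Delta_c$ is $b_1b_2/(b_1+b_2)$ times the difference of the slopes of the left and right chords at $z$. By concavity this difference is non-decreasing in each gap. So $\Delta_c$ at least doubles when both gaps at least double. The triples with $\Delta_c\in[a,2a)$ therefore have spans within a constant factor of each other, and their total weight is $O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
By Lemma~\ref{lem:lines} we may assume $d=1$. Put
\[
e_0(x)=t(x)+\sum_{c\ni x}\nu_cH_c,\qquad e(x)=\max_{\text{intervals }I\ni x}\|\sqrt{e_0}\|_I^2 .
\]
Then $e\ge e_0$, and $\sum e\lesssim\sum e_0$ by the Hardy--Littlewood maximal inequality in $\ell_2$. Suppose a set occupies a constant fraction of an interval containing $x$. By Markov's inequality, at least half of its points have $e_0\lesssim e(x)$. Call these points \emph{typical for $x$}.

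Let $s=1$ and $x<y$. Choose $z$ uniformly among the points of $[x,y]$ that are typical for $x$. Apply the hypothesis to $(x,z)$ and $(z,y)$, omitting a degenerate pair, and average over $z$. This gives $f(y)-f(x)\le C(e(x)+e(y))$. So the monotone function $x\mapsto\max_{y\ge x}(f-Ce)(y)$ lies between $f-Ce$ and $f+Ce$.

Let $s=2$. We show that every triple $x<z<y$, with $z=\lambda x+(1-\lambda)y$, satisfies
\begin{equation}\label{eq:triple}
\lambda f(x)+(1-\lambda)f(y)-f(z)\le C\big(\lambda e(x)+(1-\lambda)e(y)+e(z)\big).
\end{equation}
The least concave majorant of $f-Ce$ is then at most $f+Ce$, which proves the lemma.

By symmetry assume $a:=z-x\le y-z$, so that $\lambda\ge1/2$. If $y-z=1$, then~\eqref{eq:triple} follows directly from the hypothesis. Otherwise let $k\ge1$ be the largest integer with $2^ka\le y-z$, or $k=1$ if there is none. Cut $[z,y]$ at $z+2a,z+4a,\dots,z+2^{k-1}a$ into $k$ intervals. The $i$th has length $\asymp2^ia$ and at least $2$. Choose $z_i$ uniformly among the points of its closed middle third that are typical for $z$. Choose $z_0$ in the same way from $[x,z]$, with $z_0=x$ if $a=1$. All choices are independent.

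The triple $c'=(z_0,z,z_1)$ is a constraint. So is each triple $c_i$ of consecutive points, centered at $z_i$, in the chain $x\le z_0<z_1<\dots<z_k<y$. We omit $c_0$ if $z_0=x$. Let $F$ interpolate $f$ linearly between the points of the chain. Then $f(z)-F(z)=\Delta_{c'}$. Also
\[
F(z)-\lambda f(x)-(1-\lambda)f(y)=\sum_i\frac{(\min(z,z_i)-x)(y-\max(z,z_i))}{y-x}\cdot(\text{drop in the slope of $F$ at }z_i).
\]
The fractions lie in $[0,a]$. The drop at $z_i$ is $\Delta_{c_i}$ times a positive factor $O(1/(2^ia))$. So the left side of~\eqref{eq:triple} is $O\big((-\Delta_{c'})_++\sum_i2^{-i}(-\Delta_{c_i})_+\big)$.

In each of these triples, either the span is $O(1)$, or at least two of the points are uniform on sets of size comparable to the span. Condition on the remaining point $u$. In both cases the conditional mean of $H_c$ is $O(e_0(u))$. Hence $\E(-\Delta_c)_+\lesssim e(z)$, with an extra $e(x)$ if $x\in c$ and an extra $e(y)$ if $y\in c$. The point $y$ occurs only in $c_k$, and $2^{-k}\asymp1-\lambda$. This proves~\eqref{eq:triple}.
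\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:brackets}]
An average of translates keeps the shape, so $\bar f$ has it. The expression defining $U_k\phi$ is non-decreasing in $\iota$, and the one defining $V_k\phi$ is non-increasing. Both equal $\phi(x)$ at $\iota=0$. Since $\iota$ decreases stochastically with $k$, the ordering follows. Note that $\iota_i\le n_i/(2^kr)$.

Let $s=1$. For $x\in B^\circ$, a constant fraction of $B^+$ lies below $x$ and a constant fraction lies above it. So $|f(x)|\lesssim\|f\|_{B^+}$. The boxes $B-\iota$ and $B+\iota$ differ in $O(|B|/(2^kr))$ points, which gives the bound on the width.

Let $s=2$. If $n_1\le r$, the width is zero. Otherwise, by Markov's inequality, the outer thirds of each component of $B^+\setminus B^\circ$ contain points with $|f|\lesssim\|f\|_{B^+}$. By concavity, all slopes of $f$ on $B^\circ$ are then $O(\|f\|_{B^+}/n_1)$. Now $U_k\phi-V_k\phi$ is a combination of second differences with step $\iota$. Their sum over $B$ telescopes to $O(\iota^2)$ times the largest slope. So the width is $O((2^kr)^{-2}\|f\|_{B^+})$.
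\end{proof}

\section{Details on Piecewise Monotone Functions}\label{app:pieces}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
Let $\phi'$ be the piecewise monotone function, and let $\phi^*$ be its non-increasing least squares fit with weights $\tau$. On a level set $I$ of $\phi^*$, with value $a$, the function $\tau(\phi'-a)$ has sum $0$ and all its prefix sums are at most $0$~\cite{BBBB}.

It follows that $\phi'$ strictly decreases across each boundary between level sets. It also follows that $\phi'=a$ on any level set where $\phi'$ is non-increasing. Every other level set meets two pieces or equals a non-decreasing piece, so there are at most $2b$ of them. Call their union $\Omega$. It splits into $O(b)$ intervals on which $\phi'-\phi^*$ has constant sign.

For any $O(b)$ disjoint intervals, the absolute values of the sums of $\tau(\phi'-\psi)$ add up to at most $\alpha+O(b\kappa)$. Therefore
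\[
\sum\tau|\phi'-\phi^*|\le\alpha+O(b\kappa)+\sum_\Omega\tau|\psi-\phi^*| .
\]
On a level set $I\subseteq\Omega$, let $P$ be the prefix where $\psi>a$. The prefix property gives
\[
\sum_I\tau|\psi-a|\le\sum_P\tau(\psi-\phi')-\sum_{I\setminus P}\tau(\psi-\phi').
\]
Summing over these level sets gives at most $\alpha+O(b\kappa)$ again.
\end{proof}

\section{Details on Testing Log-Concavity}\label{app:lc}

\begin{proof}[Proof of Lemma~\ref{lem:lcwin}]
Let $T(x)=\min(\pi(\le x),\pi(\ge x))$ and $\rho(x)=T(x)/\pi(x)$. We first show that
\begin{equation}\label{eq:local}
|y-x|\le\rho(x)/4\quad\Longrightarrow\quad \tfrac12\pi(x)<\pi(y)<2\pi(x)\ \text{ and }\ T(y)\asymp T(x).
\end{equation}
By symmetry let $y=x+\ell$ with $\ell\ge1$. If $\pi(y)\ge2\pi(x)$, then $\pi(x-i)\le2^{-i/\ell}\pi(x)$ for all $i\ge0$. So $\pi(\le x)\le2\ell\pi(x)$, contradicting $\rho(x)\ge4\ell$. If $\pi(y)\le\pi(x)/2$, then similarly $\pi(\ge x)\le2\ell\pi(x)+2\ell\pi(y)\le3\ell\pi(x)$, again a contradiction. Finally, $|T(y)-T(x)|\le2\ell\pi(x)\le T(x)/2$.

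\emph{The windows.} Let $x_0$ be a median. Put $x_{j+1}=x_j+\ell_j$ with $\ell_j=\lceil\rho(x_j)/50\rceil$, until the right end of $S$ is reached. By~\eqref{eq:local} no step leaves $S$. Define $x_{-1},x_{-2},\dots$ symmetrically. The windows are $B_j=[x_{j-1},x_{j+1}]$, whenever both endpoints are defined. We discuss the right side; the left is symmetric.

For $x\ge x_0$ we have $T(x)\ge\pi(\ge x)/2$. By log-concavity, $\pi(\ge y)/\pi(y)$ is non-increasing. So for $j\ge0$,
\begin{equation}\label{eq:mills}
\pi(\ge y)\le2\rho(x_j)\pi(y)\le100\,\ell_j\pi(y)\qquad(y\ge x_j).
\end{equation}
In particular $\rho(x_{j+1})\le2\rho(x_j)$. Suppose $|B_j|>3$ and $j\ge1$. Then $\rho=\rho(x_{j-1})>25$, the two steps are at most $3\rho/50$ and $4\rho/50$, and $B_j^+$ lies within $\rho/4$ of $x_{j-1}$. The same holds for $B_0$ around $x_0$. Now~\eqref{eq:local} gives (b) and $B^+\subseteq S$.

The interval $[x_j,x_{j+1})$ has mass at least $\ell_j\pi(x_j)/2\ge\pi(\ge x_j)/200$. So $\pi(\ge x_j)$ shrinks by a factor $199/200$ or better at each step. We have $w_{B_j}\le\pi(\ge x_{j-1})$, and $T\asymp\pi(\ge x_{j-1})$ on $B_j^+$ when $|B_j|>3$ and $j\ge1$. This gives (a).

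\emph{Gluing.} On each $B_j$ choose a concave $f_j$ with
\[
E_j:=\sum_{B_j}\pi|f-f_j|\lesssim\frac{w_{B_j}}{|B_j|}\dist(f;B_j).
\]
For $|B_j|>3$ this is possible by (b). For $|B_j|=3$, lower $f$ as needed at an endpoint where $\pi$ is smallest.

We glue outwards from the center. Let $j\ge0$ and $O=B_j\cap B_{j+1}=[x_j,x_{j+1}]$. By Markov's inequality there are $a<b$ in $O$, with $b-a\gtrsim\ell_j$, at which
\[
|f_j-f_{j+1}|\lesssim\beta_j:=\frac{E_j+E_{j+1}}{\ell_j\min_O\pi}.
\]
Let $A_j$ be the affine function equal to $f_j-f_{j+1}$ at $a$ and $b$. For some $i\in[a,b)$, the function $f_{j+1}+A_j-f_j$ is nonnegative at $i$ and nonpositive at $i+1$. Switch from $f_j$ to $f_{j+1}$ after $i$, and add $A_j$ at all points beyond $i$. After all switches, the values at the two neighbors of any point are at most those of the concave function used at that point. So the result $f^*$ is concave.

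It remains to bound the cost of adding $A_j$. We have $|A_j(y)|\lesssim\beta_j(1+(y-x_j)/\ell_j)$ for $y>x_j$. By~\eqref{eq:mills},
\[
\sum_{y>x_j}(y-x_j)\pi(y)=\sum_{y>x_j}\pi(\ge y)\lesssim\ell_j\,\pi(>x_j).
\]
So the cost is $O(\beta_j\pi(>x_j))$. Applying~\eqref{eq:mills} at $y=x_j$ and $y=x_j+1$, together with~\eqref{eq:local} when $\ell_j>1$, gives $\pi(>x_j)\lesssim\ell_j\min_O\pi$. The cost is therefore $O(E_j+E_{j+1})$, and (c) follows.
\end{proof}

\section{Details of the Lower Bounds}\label{app:lb}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
For $-2L<j\le2L$ let $t_j=\pi j/(2L)$ and
\[
y_j=\frac{\sin^2(t_j/2)}{\sin^2(t_1/2)}-1,\qquad\kappa_j=\Big(\frac{\sin(Lt_j/2)}{L\sin(t_j/2)}\Big)^2,\qquad\kappa_0=1 .
\]
For $0\le i\le L$, the product $\kappa_jy_j^i$ is a trigonometric polynomial in $t_j$ of degree less than $2L$. Hence $\sum_j(-1)^j\kappa_jy_j^i=0$.

Let $Y_0$ take the values $y_j$ for odd $j$, and $Y_1$ the values $y_j$ for even $j$, with probabilities proportional to $\kappa_j$. Their first $L$ moments agree. We have $y_0=-1$, $y_2\ge1$, and $0\le y_j\le j^2$ for $j\ne0$. Finally, $\kappa_2\ge4/\pi^2$, and $\kappa_j\le4/j^2$ shows that the normalizing constant is $O(1)$.
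\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
In this proof let $L=\lceil(d+1)\Lambda\rceil$. Let $\gamma$ be a large constant times $\ve$, and let $\zeta=4\gamma L^2$. Then $\zeta\asymp\eta=o(1)$.

\paragraph{Indistinguishability.}
Take a base distribution $\pi$ and $\Theta(K)$ functions $\varphi_i$ with $|\varphi_i|\le1$. Suppose their supports are disjoint and have $\pi$-mass $\Theta(1/K)$ each. Let
\[
g=\pi\Big(1+\gamma\sum_iY^{(i)}\varphi_i\Big),
\]
where the $Y^{(i)}$ are i.i.d.\ copies of $Y_0$ (the null) or of $Y_1$ (the alternative). Observe $g$ at intensity $m$.

Fix a block and let $\beta=\sum\pi\varphi_i^2\lesssim1/K$. Under the law given by $\pi$, the likelihood ratios for the values $y$ and $y'$ have inner product $\exp(m\gamma^2\beta yy')$. By Cauchy--Schwarz, the squared $\ell_1$ distance between the two laws of the counts in the block is at most
\[
\sum_{j\ge0}\frac{(m\gamma^2\beta)^j}{j!}\big(\E Y_0^j-\E Y_1^j\big)^2\le4\sum_{j>L}\frac{(m\zeta^2\beta)^j}{j!}.
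\]
If $m$ is a small constant times $KL/\zeta^2\asymp K/(\ve^2\Lambda^3)$, this is at most $4e^{-2L}$. Summing over blocks, the total variation distance is $O(Ke^{-L})=o(1)$.

The total mass of $g$ is $1+o(1)$. So w.h.p.\ the counts supply $m/2$ samples from the normalization of $g$. It remains to choose $\pi$ and $\varphi_i$ so that the null has the shape and the alternative is w.h.p.\ $\Omega(\gamma)$-far from it. In each case $K\to\infty$, so the law of large numbers applies to the blocks.

\paragraph{Monotone distributions.}
Let $r=\min(\lfloor n/2\rfloor,\lfloor1/(10\zeta)\rfloor)$. Lay out $r$ intervals of length $2$, then $r$ of length $4$, and so on, for as many complete groups as fit in $[n]$. There are $\Theta(r\log(1+n/r))=\Theta(K_1)$ intervals. Give the $i$th interval density proportional to $2^{-i/r}$, and put no mass after the last one. All intervals then have the same mass up to a factor $2$.

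Let $\pi$ be the $d$-fold product of this distribution. The blocks are the products of intervals. Let $\varphi_i$ be $1$ on the first half of its block in the first coordinate, and $-1$ on the second half.

Since $2^{1/r}\ge(1+\zeta)/(1-\zeta)$ and $Y_0\ge0$, the null is monotone. Under the alternative, a constant fraction of the blocks have $Y^{(i)}=-1$. Matching the two halves of such a block shows that every monotone function has error $\Omega(\gamma/K)$ on it.

\paragraph{Unimodal distributions.}
Use the same instance with $d=1$, and group the blocks into consecutive pairs. Under the alternative, a constant fraction of the pairs have a value at least $1$ followed by the value $-1$. A unimodal function is non-decreasing on the first block of a pair or non-increasing on the second. Either way its error on such a pair is $\Omega(\gamma/K)$.

\paragraph{Monotone hazard rate distributions.}
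Let $g$ be the reflection of the monotone instance on $[n-1]$. It has mass $1$. Let $p$ be the law of the smallest point of a Poisson process with intensity $g$, with value $n$ if the process is empty. Access to $g$ at intensity $m$ yields $m$ samples from $p$. For $i<n$ we have $h_i=1-e^{-g_i}$ and $S_i\ge1/e$. So $p$ is MHR under the null.

Suppose an MHR distribution $p'$, with hazard rate $h'$, has $\dtv(p,p')=\alpha\le1/10$. Then $|h_i-h_i'|\lesssim|p_i-p_i'|+\alpha p_i$ for $i<n$. Clip $h'$ at $1-1/e$ and apply $u\mapsto-\ln(1-u)$. This gives a non-decreasing function within $O(\alpha)$ of $g$. So $\alpha\gtrsim\gamma$ under the alternative.

\paragraph{Log-concave distributions.}
Let $b=\min(\lfloor(n-1)/2\rfloor,\lfloor1/(2\sqrt\zeta)\rfloor)\asymp K_2$ and $\ell=\lfloor(n-1)/b\rfloor\ge2$. Work on $\{0,\dots,b\ell\}$. Up to an additive constant, let $\log\pi$ equal $-i^2/b^2$ at $i\ell$ and be linear between these knots. On $[i\ell,(i+1)\ell]$ let $\varphi_i(x)=4t(1-t)$, where $t=x/\ell-i$.

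Under the null, $\log(1+\gamma Y^{(i)}\varphi_i)$ is concave on its block, with slopes at most $4\zeta/\ell$ in absolute value. The slope of $\log\pi$ drops by $2/(b^2\ell)\ge8\zeta/\ell$ at each knot. So $g$ is log-concave.

Under the alternative, consider a block with $Y^{(i)}=-1$, and let $a=\lfloor(\ell+1)/3\rfloor\ge\ell/4$. The block contains $a$ disjoint triples $(x,x+a,x+2a)$. On each of them,
\[
\sqrt{g(x)g(x+2a)}-g(x+a)=\pi(x+a)\big(4\gamma a^2/\ell^2-O(\gamma^2)\big)\gtrsim\gamma\,\pi(x+a).
\]
The left side is nonpositive for a log-concave function, and $g\asymp\pi(x+a)$ on the triple. So every log-concave function has error $\Omega(\gamma\pi(x+a))$ on the triple. Each point lies in at most two blocks, so the total error is $\Omega(\gamma)$.
\end{proof}

\end{document}
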